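\documentclass[12pt]{amsart}
\usepackage{a4wide,enumerate,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}^2}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\Inv}{{\mathcal I}}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Spectral gap for gas mixtures]{The spectral gap of the linearized
multi-species Boltzmann operator up to a universal factor}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The spectral gap $\lambda$ of the linearized Boltzmann collision operator for a gas mixture is determined up to a numerical factor. For hard and Maxwellian potentials, it is shown that $\Lambda/55\le\lambda\le12\Lambda$, where $\Lambda$ is computed from the eigenvalues of four explicit $n\times n$ matrices. The number $n$ of species, the masses, the densities, and the angular kernels are arbitrary. No angular cut-off is needed, and any of the kernels may vanish, including those for collisions within one species. The admitted range $0\le\gamma\le2$ of kinetic exponents is optimal for this statement. Furthermore, for all exponents $-3<\gamma\le2$, matching upper and lower bounds are given for the best coercivity constant in weighted norms, including the norm defined by the collision frequency. They yield a necessary and sufficient condition for a spectral gap. The proofs treat one pair of species and one deviation angle at a time and compare the collision operator with its Maxwellian counterpart.
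\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

We study how the spectral gap of the linearized Boltzmann operator for a gas mixture depends on the composition of the mixture. Explicit lower bounds for the gap are available, but they may be smaller than its true value by an arbitrarily large factor. We prove upper and lower bounds whose ratio does not depend on the mixture. Let us begin with the known results for a single gas.

For Maxwellian molecules, the linearized operator can be diagonalized \cite{WUB70,Bob88}. For hard potentials with cut-off, Grad \cite{Gra63} obtained a spectral gap from a compactness argument. Baranger and Mouhot \cite{BaMo05} made it explicit by a comparison with the Maxwellian case, and Mouhot \cite{Mou06} derived explicit weighted estimates which cover soft potentials. For a kinetic exponent $\gamma$ and an angular singularity of order $2s$, there is a gap exactly when $\gamma+2s\ge0$; this is due to Mouhot and Strain \cite{MoSt07} and Gressman and Strain \cite{GrSt11}. Estimates that are uniform in the grazing limit can be found in \cite{DHYZ21}. For the linear equation describing test particles in a fixed background, a comparison of hard spheres with Maxwellian molecules was carried out in \cite{LMT08}.

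For mixtures, the first explicit estimate was proved by Daus, J\"ungel, Mouhot, and Zamponi \cite[Theorem 3]{DJMZ16}, for equal masses and hard or Maxwellian potentials with cut-off. Briant and Daus \cite{BrDa16} extended it to different masses. There are related results for Landau systems \cite{GuZa16}, non-equilibrium Maxwellians \cite{BBBG18}, and reactive mixtures \cite{BoTa24}. Recently, Duan, Li, and Zhang \cite{DLZ26} proved coercivity for binary mixtures with cut-off soft potentials by a compactness argument; also see \cite{WWW26}.

The method of \cite{DJMZ16,BrDa16} starts from the gap of each single species and uses the collisions between different species only to equalize velocities and temperatures. Thus, every species has to collide with itself. Moreover, the constants are far from optimal. For instance, the constant in \cite{DJMZ16} tends to zero when one of the species becomes rare or, at fixed total density, when $n\to\infty$. Our approach does not use the mono-species gap. We show instead that the collisions between two species at one fixed angle satisfy a coercivity estimate with the correct dependence on the angle and on the mass ratio. These estimates can be added without any loss.

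\subsection{The Boltzmann system}

Consider $n\ge1$ species with particle masses $m_i>0$. The position plays no role in this paper, so we write the system in its homogeneous form,
$$
 \pa_tF_i=\sum_{j=1}^n\int_{\R^3\times\Sp}B_{ij}(|v-v^*|,\cos\vartheta)
 \big(F_i(v')F_j(v'^*)-F_i(v)F_j(v^*)\big)dv^*d\sigma,
$$
where $\cos\vartheta=\sigma\cdot(v-v^*)/|v-v^*|$ and
$$
 v'=\frac{m_iv+m_jv^*+m_j|v-v^*|\sigma}{m_i+m_j},\quad
 v'^*=\frac{m_iv+m_jv^*-m_i|v-v^*|\sigma}{m_i+m_j}.
$$
The equilibrium with number densities $\rho_i>0$, zero mean velocity, and unit temperature is $M_i(v)=\rho_i(m_i/2\pi)^{3/2}e^{-m_i|v|^2/2}$.

\subsection{Linearized collision operator}

The ansatz $F_i=M_i+M_i^{1/2}f_i$ leads to the linearized equation $\pa_tf=L(f)$ in $L^2_v=L^2(\R^3;\R^n)$. With $\phi_i=M_i^{-1/2}f_i$, the Dirichlet form $D(f)=-(f,L(f))_{L_v^2}$ reads as
$$
 D(f)=\frac14\sum_{i,j=1}^n\int_{\R^6\times\Sp}B_{ij}M_i(v)M_j(v^*)
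 \big(\phi_i(v')+\phi_j(v'^*)-\phi_i(v)-\phi_j(v^*)\big)^2dvdv^*d\sigma.
$$
We take this formula as the definition of $D(f)\in[0,\infty]$ for all $f\in L_v^2$. The form vanishes on the space $\Inv$ of collision invariants,
$$
 f_i=M_i^{1/2}(c_i+m_iu\cdot v+em_i|v|^2),\quad c_i,e\in\R,\ u\in\R^3.
$$
Let $\varPi$ be the orthogonal projection onto $\Inv$. Given positive weights $\omega_1,\ldots,\omega_n$ on $[0,\infty)$, we denote by $\lambda_\omega\ge0$ the best constant in the inequality
\begin{equation}\label{gap}
 D(f)\ge\lambda_\omega\|f-\varPi f\|_\omega^2,\quad\mbox{where }
 \|f\|_\omega^2=\sum_{i=1}^n\int_{\R^3}f_i^2\,\omega_i(\sqrt{m_i}|v|)dv.
\end{equation}
Two choices are of particular interest. For $\omega_i=1$, we obtain the {\em spectral gap} $\lambda$. For cut-off kernels, we may choose $\omega_i(\sqrt{m_i}|v|)$ to be the collision frequency
$$
 \nu_i(v)=\sum_{j=1}^n\int_{\R^3\times\Sp}B_{ij}M_j(v^*)dv^*d\sigma.
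$$
The corresponding constant, denoted by $\lambda_\nu$, is the one estimated in \cite[Theorem 3]{DJMZ16}.

\subsection{Assumptions on the collision kernels}

Let $m_{ij}=m_im_j/(m_i+m_j)$ be the reduced mass. The thermal relative speed of the pair $(i,j)$ is $m_{ij}^{-1/2}$, and we set
$$
 \beta_{ij}(\cos\vartheta)=B_{ij}(m_{ij}^{-1/2},\cos\vartheta).
$$
We always assume (A1), together with either (A2) or (A3).

\begin{enumerate}
\item[(A1)] The kernels are measurable, $B_{ij}=B_{ji}\ge0$, and $\int_{\Sp}\beta_{ij}\sin^2(\vartheta/2)d\sigma<\infty$.
\item[(A2)] For all $r>0$ and $\vartheta\in(0,\pi)$,
$$
 \min\{1,m_{ij}r^2\}\beta_{ij}(\cos\vartheta)\le B_{ij}(r,\cos\vartheta)
 \le\max\{1,m_{ij}r^2\}\beta_{ij}(\cos\vartheta).
$$
\item[(A3)] There are $\gamma_0>-3$ and $\gamma_{ij}=\gamma_{ji}\in[\gamma_0,2]$ such that
$$
 B_{ij}(r,\cos\vartheta)=(m_{ij}r^2)^{\gamma_{ij}/2}\beta_{ij}(\cos\vartheta).
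$$
\end{enumerate}

The integrability condition in (A1) only says that the momentum transfer is finite. Assumption (A2) does not require a product structure. It holds whenever $B_{ij}$ is nondecreasing and $B_{ij}/r^2$ is nonincreasing in $r$, in particular for hard spheres and for hard and Maxwellian potentials, with or without cut-off. Assumption (A3) covers every product of $r^{\gamma_{ij}}$ with an angular kernel, including soft potentials. No lower bound is imposed on $\beta_{ij}$.

\subsection{Notation and definitions}

We write $\jb{x}=(1+|x|^2)^{1/2}$. Unless stated otherwise, $c$ and $C$ are positive {\em universal} constants, and $X\asymp Y$ means $cY\le X\le CY$. To a pair $(i,j)$ and an angle $\vartheta\in(0,\pi)$, we associate the numbers
\begin{equation}\label{abz}
 a=\sqrt{\frac{m_i}{m_i+m_j}},\quad b=\sqrt{\frac{m_j}{m_i+m_j}},\quad
 S=\sin^2\frac\vartheta2,\quad z=4a^2b^2S,\quad \zeta=z(1-z),
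\end{equation}
and, under (A3), $\gamma=\gamma_{ij}$. Observe that $0<z<1$ and $a^2b^2\sin^2\vartheta\le\zeta\le z\le S$. For any expression $p$ depending on $(i,j,\vartheta)$, we abbreviate
$$
 \M[p]=\frac12\sum_{i,j=1}^n\rho_i\rho_j\int_{\Sp}\beta_{ij}(\cos\vartheta)\,p\,d\sigma.
$$
We need the following quadratic forms on $\R^2$:
\begin{equation}\label{q}
\begin{aligned}
 q_{1,1}(\alpha,\alpha_*)&=2S(b\alpha-a\alpha_*)^2,\\
 q_{2,0}(\alpha,\alpha_*)&=z(\alpha-\alpha_*)^2,\\
 q_{2,2}(\alpha,\alpha_*)&=z(\alpha-\alpha_*)^2+\tfrac32\sin^2\vartheta\,(b^2\alpha+a^2\alpha_*)^2,\\
 q_{4,0}(\alpha,\alpha_*)&=z^2(\alpha-\alpha_*)^2+2\zeta(\alpha^2+\alpha_*^2).
\end{aligned}
\end{equation}
They describe the relaxation of momentum, energy, stress, and the fourth moment, respectively. For $\alpha\in\R^n$, we set $\Q_{N,l}(\alpha)=\M[q_{N,l}(\alpha_i,\alpha_j)]$ and
$$
 \Lambda^\omega_{N,l}=\min_{\alpha\neq0}\frac{\Q_{N,l}(\alpha)}{\sum_i\rho_i\omega_i(1)\alpha_i^2}.
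$$
The minimum is taken under the constraint $\sum_i\rho_i\sqrt{m_i}\alpha_i=0$ if $(N,l)=(1,1)$, under the constraint $\sum_i\rho_i\alpha_i=0$ if $(N,l)=(2,0)$, and without constraint otherwise. A minimum over the empty set is $+\infty$. We omit the superscript if $\omega_i=1$.

Under (A3), the particles with $R\ge1$ times the thermal speed are described by
\begin{align*}
 \Q_R(\alpha)&=\M\big[\jb{bR}^\gamma\min\{1,\zeta R^2\}\alpha_i^2
 +1_{\{z>1/2\}}R^\gamma(\alpha_i-\alpha_j)^2\big],\\
 \Lambda_R^\omega&=\min_{\alpha\neq0}\frac{\Q_R(\alpha)}{\sum_i\rho_i\omega_i(R)\alpha_i^2}.
\end{align*}
Finally, we call the weights {\em $A$-admissible} if
$$
 \omega_i(r)\le A\max\{\jb{r}/R,R/\jb{r}\}^3\omega_i(R)\quad
 \mbox{for all }r\ge0,\ R\ge1,\ 1\le i\le n.
$$

\subsection{Main results}

Our first theorem identifies the gap for hard and Maxwellian kernels.

\begin{theorem}[Two-sided spectral-gap estimate]\label{thm.gap}
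Let (A1) and (A2) hold and set $\Lambda=\min\{\Lambda_{1,1},\Lambda_{2,0},\Lambda_{2,2},\Lambda_{4,0}\}$. Then
$$
 \frac{\Lambda}{55}\le\lambda\le12\Lambda.
$$
\end{theorem}

For power laws, (A2) means that $0\le\gamma_{ij}\le2$. For every exponent outside this interval, the ratio $\lambda/\Lambda$ has no uniform positive lower bound; see Remark \ref{rem.range}. The second theorem includes weights and soft potentials.

\begin{theorem}[Best constant in weighted norms]\label{thm.weight}
Let (A1) and (A3) hold, let the weights be $A$-admissible, and set
$$
 \Lambda_*^\omega=\min\Big\{\Lambda^\omega_{1,1},\ \Lambda^\omega_{2,0},\ \Lambda^\omega_{2,2},\
 \inf_{R\ge1}\Lambda_R^\omega\Big\}.
$$
Then
\begin{equation}\label{twosided}
 cA^{-1}\Lambda_*^\omega\le\lambda_\omega\le C_0A\Lambda_*^\omega,
\end{equation}
where $c>0$ is universal and $C_0$ depends only on $\gamma_0$. Moreover, if $f_i^\perp$ denotes the component of $f_i$ orthogonal to $M_i^{1/2}\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}$, then
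\begin{equation}\label{Wi}
 D(f)\ge c\sum_{i=1}^n\int_{\R^3}W_i\,(f_i^\perp)^2dv\quad\mbox{for all }f\in L_v^2,
\end{equation}
where
$$
 W_i(v)=\sum_{j=1}^n\rho_j(1+m_{ij}|v|^2)^{\gamma_{ij}/2}\int_{\Sp}\beta_{ij}
 \min\bigg\{1,\frac{m_im_j(1+m_i|v|^2)}{(m_i+m_j)^2}\sin^2\vartheta\bigg\}d\sigma.
$$
\end{theorem}

If the collision frequencies are finite and positive, they are admissible weights. The constant $A$ is universal if all $\gamma_{ij}\ge0$; for soft potentials, it depends on $\gamma_0$ and the mass ratios (see section \ref{sec.cor}). Hence, for hard and Maxwellian power laws with cut-off, Theorem \ref{thm.weight} gives the best constant in the inequality of \cite{DJMZ16} up to a universal factor, for arbitrary masses.

We state two consequences. Two species $i$ and $j$, possibly equal, are called {\em partners} if $\beta_{ij}$ does not vanish almost everywhere. This defines a graph on $\{1,\ldots,n\}$.

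\begin{corollary}[Existence of a spectral gap]\label{cor.crit}
Let $n\ge2$ and let (A1) and (A3) hold. Assume that each $\beta_{ij}$ is either integrable, in which case we set $s_{ij}=0$, or comparable to $\vartheta^{-2-2s_{ij}}$ near $\vartheta=0$ with $0<s_{ij}<1$. Then $\lambda>0$ if and only if the graph is connected and every species $i$ has a partner $j$ with $\gamma_{ij}+2s_{ij}\ge0$. If all $\beta_{ij}$ are integrable and the graph is connected, then $\lambda_\nu>0$.
\end{corollary}

\begin{corollary}[Hard spheres]\label{cor.hs}
Let $B_{ij}=|v-v^*|$, $\rho=\sum_i\rho_i$, $m_-=\min_im_i$, and $m_+=\max_im_i$. Then, for any number of species and any densities,
$$
 \lambda\ge c\rho\frac{\sqrt{m_-}}{m_+},\quad \lambda_\nu\ge c\frac{m_-}{m_+}.
$$
For $n=2$, the reverse inequalities hold with $C$ in place of $c$.
\end{corollary}

The slow exchange of energy between light and heavy particles is well known from asymptotic analysis; see, e.g., \cite{DeLu96}. Corollary \ref{cor.hs} shows that in a binary hard-sphere mixture, no perturbation relaxes more slowly, up to a universal factor.

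The proofs are divided into four steps.

{\em Step 1: One pair and one angle.} We write $D$ as a superposition of forms $\E^w$, where $w$ is a weight in the rescaled relative velocity $g$. For $w=1$, the form splits into explicit $2\times2$ blocks.

{\em Step 2: Small relative velocities.} As in \cite{BaMo05}, we compare with Maxwellian molecules. Our comparison is by duality, so that an upper bound for the weight $|g|^{-2}$ is needed. On Hermite polynomials of degree up to about $1/\zeta$, it follows from the Poincar\'e inequality on the sphere. For higher degrees, the local integrability of $|g|^{-2}$ is sufficient. This gives Theorem \ref{thm.gap}.

{\em Step 3: Large velocities.} The form of a soft potential dominates an average of Maxwellian forms with lower temperatures and random mean velocities. For hard potentials, we test the form with a multiplier that changes sign when the collision is reversed. This is in the spirit of the Lyapunov method for Poincar\'e inequalities \cite{BBCG08}.

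{\em Step 4: Test functions.} The upper bounds are obtained from polynomials and from functions supported in a thin energy shell.

All proofs are constructive, but we evaluate the universal constants only in Theorem \ref{thm.gap}, and we do not claim that $55$ and $12$ are optimal. Decay rates for the spatially inhomogeneous system are not addressed.

Step 1 is carried out in section \ref{sec.prop}, and Theorem \ref{thm.gap} is proved in section \ref{sec.gap}. Section \ref{sec.weight} contains the weighted estimates. Theorem \ref{thm.weight} and the corollaries are deduced in section \ref{sec.best}.

\section{Properties of the collision model}\label{sec.prop}

\subsection{Reduction to one pair and one angle}

Let $\mu$ be the standard Gaussian measure on $\R^3$. We denote by $\|\cdot\|$ and $(\cdot,\cdot)$ the norm and scalar product of both $L^2(\mu)$ and $L^2(\mu\otimes\mu)$. From now on, we write
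$$
 f_i(v)=M_i^{1/2}(v)h_i(\sqrt{m_i}v),\quad\mbox{such that}\quad
 \|f\|_\omega^2=\sum_{i=1}^n\rho_i\int\omega_i(|x|)h_i(x)^2d\mu.
$$
Fix $(i,j,\vartheta)$ and recall \eqref{abz}. We regard $x=\sqrt{m_i}v$ and $y=\sqrt{m_j}v^*$ as independent random vectors with law $\mu$. Then so are
$$
 G=ax+by,\quad g=bx-ay=\sqrt{m_{ij}}(v-v^*).
$$
Given $(x,y)$, let $g'$ be uniformly distributed on the circle of vectors that have length $|g|$ and form the angle $\vartheta$ with $g$. The rescaled velocities after the collision are
$$
 x'=aG+bg',\quad y'=bG-ag'.
$$
The joint law is invariant under $(x,y)\leftrightarrow(x',y')$; we call this {\em reversibility}. Furthermore, the setting is symmetric under the exchange of $(x,a)$ and $(y,b)$.

For $H\in L^2(\mu\otimes\mu)$ and a weight $w=w(|g|)\ge0$, we set $H'=H(x',y')$ and
$$
 \E^w(H)=\frac12\Ex\big[w(H'-H)^2\big],\quad \E_\gamma=\E^{|g|^\gamma},\quad \E=\E_0.
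$$
The bilinear form associated with $\E$ is denoted by $\E(\cdot,\cdot)$, and the Cauchy-Schwarz inequality gives
\begin{equation}\label{dual}
 \E(H,\Phi)^2\le\E^w(H)\,\E^{1/w}(\Phi).
\end{equation}
Let $(h\oplus k)(x,y)=h(x)+k(y)$ and $w_0=\min\{1,|g|^2\}$. By the definition of $D$,
\begin{align}
 \M[\E^{w_0}(h_i\oplus h_j)]\le D(f)&\le\M[(\E+\E_2)(h_i\oplus h_j)]&&\mbox{under (A2)},\label{DA2}\\
 D(f)&=\M[\E_\gamma(h_i\oplus h_j)]&&\mbox{under (A3)}.\label{DA3}
\end{align}

We denote by $H_N$ the component of degree $N$ in the Hermite expansion of $H$, and we use the notations $H_{\le2}$ and $H_{\ge3}$ accordingly, also for functions on $\R^3$. This decomposition is invariant under orthogonal changes of variables, and $(h\oplus k)_N=h_N\oplus k_N$. Recall that $\|\na H\|^2=\sum_NN\|H_N\|^2$ and that the multiplication with a coordinate equals $\pa+\pa^*$. Here, the partial derivative $\pa$ lowers the degree by one, its adjoint $\pa^*$ raises it by one, and $\|\pa^*H\|^2=\|\pa H\|^2+\|H\|^2$. In particular,
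\begin{equation}\label{herm}
 \|\jb{x}h\|^2\le4\|\na h\|^2+7\|h\|^2,\quad \|\jb{x}^2h_N\|\le CN\|h_N\|\quad(N\ge1).
\end{equation}

\begin{lemma}[Change of the kinetic part]\label{lem.poly}
It holds that $\E(H,\Phi)=\sum_N\E(H_N,\Phi_N)$. If $\Phi$ is a polynomial on $\R^6$, then
\begin{enumerate}[\rm (i)]
\item $\E_{-2}(\Phi)\le\frac12\sum_NN\E(\Phi_N)$;
\item $\E_2(\Phi_N)\le(2N+3)\E(\Phi_N)$;
\item $\E_\gamma(\Phi_{\le2})\le C\E(\Phi_{\le2})$ for $|\gamma|\le3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathsf PH=\Ex[H'\,|\,x,y]$. By the Funk-Hecke formula, $\mathsf P$ multiplies the spherical harmonics of degree $l$ in $g/|g|$ by $P_l(\cos\vartheta)$, where $P_l$ is the Legendre polynomial. Thus, $\mathsf P$ is a selfadjoint contraction which commutes with the Hermite projections and with functions of $|g|$. As $\E(H,\Phi)=(H,(I-\mathsf P)\Phi)$, the first statement follows.

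Set $F=(I-\mathsf P)^{1/2}\Phi$. Then $F$ is a polynomial, $\E^w(\Phi)=\Ex[wF^2]$, and $\E(\Phi_N)=\|F_N\|^2$. Since $P_0=1$, the mean of $F(G,\cdot)$ over every sphere $\{|g|=r\}$ vanishes. The Poincar\'e inequality on $\Sp$ yields
$$
 \Ex[|g|^{-2}F^2]\le\frac12\|\na_gF\|^2\le\frac12\sum_NN\|F_N\|^2,
$$
which is (i). The functions $\pa F_N$ and $\pa^*F_N$ are orthogonal, so $\Ex[|g|^2F_N^2]=2\|\na_gF_N\|^2+3\|F_N\|^2$. This gives (ii). Finally, $F_{\le2}$ belongs to the fixed finite-dimensional space of polynomials of degree at most two that vanish at $g=0$. On this space, the quadratic form $\Ex[(|g|^{-3}+|g|^3)F^2]$ is finite and therefore bounded by $C\|F\|^2$.
\end{proof}

\subsection{Maxwellian molecules}

The Hermite polynomials of degree $N$ on $\R^3$ split into the spaces $V_{N,l}$, $l=N,N-2,\ldots\ge0$, of Burnett functions. The elements of $V_{N,l}$ are the products of a fixed radial function with the spherical harmonics of degree $l$. We fix an orthonormal basis $\mathcal B_{N,l}$ of each $V_{N,l}$. The diagonalization in this basis is classical; see \cite{WUB70} and, for mixtures, \cite{Sir62}. We include a proof, based on the method of Bobylev \cite{Bob88}, since we need the precise formulas. Define
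$$
 K_0k(x)=\Ex[k(y')\,|\,x],\quad K_1h(x)=\Ex[h(x')\,|\,x],\quad K_2k(y)=\Ex[k(y')\,|\,y].
$$

\begin{lemma}[Diagonalization]\label{lem.max}
The operators $K_0$, $K_1$, $K_2$ act on $V_{N,l}$ as multiplication by
$$
 \tau_0=z^{N/2}P_l(\sqrt S),\quad
 \tau_1=(1-z)^{N/2}P_l\bigg(\frac{1-2b^2S}{\sqrt{1-z}}\bigg),\quad
 \tau_2=(1-z)^{N/2}P_l\bigg(\frac{1-2a^2S}{\sqrt{1-z}}\bigg),
$$
respectively, where all arguments of $P_l$ lie in $[-1,1]$. Consequently,
$$
 \E(h\oplus k)=\sum_{N\ge1}\sum_l\sum_{\psi\in\mathcal B_{N,l}}q_{N,l}\big((h,\psi),(k,\psi)\big),
$$
where $q_{N,l}(\alpha,\alpha_*)=(1-\tau_1)\alpha^2+(1-\tau_2)\alpha_*^2-2\tau_0\alpha\alpha_*$. This definition agrees with \eqref{q}.
\end{lemma}

\begin{proof}
Let $e_\xi(x)=\exp(\xi\cdot x-|\xi|^2/2)$. For $\psi\in V_{N,l}$, the transform $\widehat\psi(\xi)=(\psi,e_\xi)$ equals $|\xi|^N$ times a spherical harmonic of degree $l$. Let $\xi'$ run over the circle of vectors that have length $|\xi|$ and form the angle $\vartheta$ with $\xi$, and denote the mean over this circle by $\operatorname{av}$. The reflection which exchanges $g/|g|$ and $\xi/|\xi|$ shows that the mean of $e_{b\xi}(g')$ over $g'$ equals $\operatorname{av}e_{b\xi'}(g)$. Since $e_\xi(x')=e_{a\xi}(G)e_{b\xi}(g')$, we obtain
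$$
 \Ex[e_\xi(x')\,|\,x,y]=\operatorname{av}e_{a\xi}(G)e_{b\xi'}(g)
 =\operatorname{av}e_{a^2\xi+b^2\xi'}(x)\,e_{ab(\xi-\xi')}(y).
$$
Then reversibility gives
$$
 (K_1\psi,e_\xi)=\operatorname{av}\widehat\psi(a^2\xi+b^2\xi'),\quad
 (K_0\psi,e_\xi)=\operatorname{av}\widehat\psi(ab(\xi-\xi')).
$$
The vector $a^2\xi+b^2\xi'$ has length $\sqrt{1-z}|\xi|$, and its component along $\xi$ is $(1-2b^2S)|\xi|$. The vector $ab(\xi-\xi')$ has length $\sqrt z|\xi|$, and the cosine of its angle with $\xi$ is $\sqrt S$. The Funk-Hecke formula yields the values of $\tau_1$ and $\tau_0$, and $\tau_2$ follows by symmetry. If $h$ and $k$ have mean zero, then
$$
 \E(h\oplus k)=(h,h-K_1h)+(k,k-K_2k)-2(h,K_0k),
$$
which proves the second statement. To recover \eqref{q}, we insert $P_0=1$, $P_1(t)=t$, and $P_2(t)=1-\frac32(1-t^2)$ and use the identities $1-z-(1-2b^2S)^2=b^4\sin^2\vartheta$ and $z(1-S)=a^2b^2\sin^2\vartheta$.
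\end{proof}

A function $f$ is orthogonal to $\Inv$ if and only if all $h_i$ have mean zero and the vectors $((h_i,\psi))_{i=1,\ldots,n}$, for $\psi\in\mathcal B_{1,1}$ and $\psi\in\mathcal B_{2,0}$, satisfy the constraints in the definition of $\Lambda_{1,1}^\omega$ and $\Lambda_{2,0}^\omega$, respectively. For such $f$, Lemma \ref{lem.max} implies that
\begin{equation}\label{low}
 \M\big[\E((h_i\oplus h_j)_{\le2})\big]\ge
 \min\{\Lambda^\omega_{1,1},\Lambda^\omega_{2,0},\Lambda^\omega_{2,2}\}
 \sum_{i=1}^n\rho_i\omega_i(1)\|h_{i,\le2}\|^2.
\end{equation}

\begin{lemma}\label{lem.kappa}
Let $\kappa(N)=1-(1-z)^{N/2}-z^{N/2}$. For all $N\ge3$,
$$
 q_{N,l}(\alpha,\alpha_*)\ge\kappa(N)(\alpha^2+\alpha_*^2),\quad
 \kappa(N)\ge\frac15\min\{(N+2)\zeta,4\}\ge\zeta.
$$
\end{lemma}

\begin{proof}
The first inequality follows from $|P_l|\le1$. As a function of the real variable $N$, $\kappa$ is increasing and concave. Since $\kappa(2)=0$ and $\kappa(4)=2\zeta$, we have $\kappa(3)\ge\zeta$. Let $N_0=4/\zeta-2\ge14$. Using $(1-z)^2+z^2=1-2\zeta$ and $\log(1-2\zeta)\le-2\zeta(1+\zeta)$, we find that
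$$
 1-\kappa(N_0)\le(1-2\zeta)^{N_0/4}\le e^{-2(1+\zeta)(1-\zeta/2)}\le e^{-2}<\frac15.
$$
Thus, $\kappa(N)\ge(N+2)\zeta/5$ holds at $N=3$ and $N=N_0$ and, by concavity, in between. For $N>N_0$, we use the monotonicity of $\kappa$.
\end{proof}

\section{Two-sided spectral-gap estimate}\label{sec.gap}

The following lemma is the core of the paper. Its constants depend neither on the masses nor on the angle.

\begin{lemma}[Estimate for one pair and one angle]\label{lem.pair}
Let $h,k\in L^2(\mu)$, $H=h\oplus k$, and $E=\E^{w_0}(H)$. Then
\begin{align}
 \sum_{N\ge1}\frac{2}{N+2}\E(H_N)&\le E,\label{p1}\\
 \E(H_{\le2})+\zeta\|H_{\ge3}\|^2&\le15E,\label{p2}\\
 \E(H_{\le2})+q_{4,0}(\|h_{\ge3}\|,\|k_{\ge3}\|)&\le55E.\label{p3}
\end{align}
\end{lemma}

\begin{proof}
We apply \eqref{dual} with three test functions, using $1/w_0\le1+|g|^{-2}$.

{\em Step 1: Low degrees.} Let $\Phi=\sum_{N\le K}\frac{2}{N+2}H_N$. By Lemma \ref{lem.poly} (i),
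$$
 \E^{1/w_0}(\Phi)\le\sum_{N\le K}\frac{N+2}{2}\E(\Phi_N)
 =\sum_{N\le K}\frac{2}{N+2}\E(H_N)=\E(H,\Phi).
$$
Hence, \eqref{dual} gives $\E(H,\Phi)\le E$, and \eqref{p1} follows as $K\to\infty$. With $N_0=4/\zeta-2$, Lemma \ref{lem.kappa} then shows that
\begin{equation}\label{p4}
 \frac12\E(H_{\le2})+\frac25\zeta\sum_{3\le N\le N_0}\|H_N\|^2\le E.
\end{equation}

{\em Step 2: High degrees.} The integral $\int|u-y|^{-2}d\mu(y)$ is a convolution of two radially decreasing functions. It is therefore maximal at $u=0$, where it equals one. This gives $\Ex[|g|^{-2}\,|\,x]\le a^{-2}$ and $\Ex[|g|^{-2}\,|\,y]\le b^{-2}$. Thus, if $\Phi=\phi\oplus\psi$, where $\phi$ and $\psi$ have mean zero,
\begin{equation}\label{p5}
 \E_{-2}(\Phi)\le2\Ex[|g|^{-2}\Phi^2]\le2\bigg(\frac{\|\phi\|}{a}+\frac{\|\psi\|}{b}\bigg)^2
 \le\frac{2\|\Phi\|^2}{a^2b^2}\le\frac8z\|\Phi\|^2.
\end{equation}
We choose $\Phi=\sum_{N>N_0}H_N$. Lemma \ref{lem.kappa} gives $\|\Phi\|^2\le\frac54\E(\Phi)$, so $\E^{1/w_0}(\Phi)\le(1+10/z)\E(\Phi)$. As $\E(H,\Phi)=\E(\Phi)$, we deduce from \eqref{dual} that $\E(\Phi)\le(1+10/z)E$. Therefore,
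$$
 \zeta\sum_{N>N_0}\|H_N\|^2\le\frac54(1-z)(z+10)E\le\frac{25}{2}E.
$$
Adding $5/2$ times \eqref{p4} proves \eqref{p2}.

{\em Step 3: Difference of the norms.} Set $\alpha=\|h_{\ge3}\|$ and $\alpha_*=\|k_{\ge3}\|$. By symmetry, we may assume that $\alpha\ge\alpha_*$. For $\Phi=h_{\ge3}\oplus0$, Lemma \ref{lem.max} yields
$$
 \E(H,\Phi)=(h-K_1h-K_0k,h_{\ge3})\ge z\alpha^2-z\alpha\alpha_*,
$$
while $\E^{1/w_0}(\Phi)\le(2+8/z)\alpha^2\le10\alpha^2/z$ by \eqref{p5}. Hence, $z^3(\alpha-\alpha_*)^2\le10E$. Since $z^2=z^3+z\zeta$, it follows that
$$
 q_{4,0}(\alpha,\alpha_*)\le10E+3\zeta(\alpha^2+\alpha_*^2)=10E+3\zeta\|H_{\ge3}\|^2.
$$
Together with \eqref{p2}, this gives \eqref{p3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.gap}]
Since $D(f)=D(f-\varPi f)$, we may assume that $f\perp\Inv$. Set $\alpha_i=\|h_{i,\ge3}\|$. By \eqref{DA2}, \eqref{p3}, and \eqref{low},
$$
 55D(f)\ge\M\big[\E((h_i\oplus h_j)_{\le2})\big]+\Q_{4,0}(\alpha)
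 \ge\Lambda\sum_{i=1}^n\rho_i\big(\|h_{i,\le2}\|^2+\alpha_i^2\big)=\Lambda\|f\|_{L_v^2}^2.
$$
For the upper bound, choose $(N,l)$ among the four pairs such that $\Lambda=\Lambda_{N,l}$. Let $\alpha$ be a minimizer, let $\psi\in\mathcal B_{N,l}$, and set $h_i=\alpha_i\psi$. Then $f\perp\Inv$, and \eqref{DA2} and Lemma \ref{lem.poly} (ii) give $D(f)\le(2N+4)\Q_{N,l}(\alpha)\le12\Lambda\|f\|_{L_v^2}^2$.
\end{proof}

\begin{remark}[Optimality of the range]\label{rem.range}\rm
For $\gamma<0$ and integrable angular kernels, Corollary \ref{cor.crit} shows that $\lambda=0$, although $\Lambda>0$ for a connected graph. Now let $\gamma>2$, $n=2$, $\rho_1=\rho_2=1$, $m_1\le m_2$, $B_{11}=B_{22}=0$, and $B_{12}=(m_{12}r^2)^{\gamma/2}$. With $a^2=m_1/(m_1+m_2)$, formulas \eqref{q} give $\Lambda\ge ca^2$. Choose $h_2=0$ and $h_1\neq0$ supported in $\{|x|\le a\}$ with $h_{1,\le2}=0$. On this support, we have $|g|\le a(1+|y|)$, so that $D(f)\le C_\gamma a^\gamma\|f\|_{L_v^2}^2$. Hence, $\lambda/\Lambda\to0$ as $m_1/m_2\to0$.
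\qed
\end{remark}

\section{Weighted estimates}\label{sec.weight}

In this section, $a$, $b$, and $\vartheta$ are still fixed. We set
$$
 J(x)=\min\{1,\zeta\jb{x}^2\},\quad
 \chi_R(x)=\min\{\jb{x}/R,R/\jb{x}\}^6,\quad \|h\|_R^2=\int\chi_Rh^2d\mu.
$$
Sums over $R$ always run over $R=1,2,4,8,\ldots$. If a positive function $u$ on $[1,\infty)$ satisfies $u(R)\le\max\{R/r,r/R\}^5u(r)$ for all $r,R\ge1$, then summing a geometric series gives
\begin{equation}\label{dyadic}
 \sum_Ru(R)\chi_R(x)\le Cu(\jb{x}).
\end{equation}
We will often use the fact that $z>1/2$ implies $a^2,b^2\ge1/8$. Our goal is the following result.

\begin{lemma}[Weighted estimate for one pair and one angle]\label{lem.wpair}
Let $-3<\gamma\le2$, $h,k\in L^2(\mu)$, and $H=h\oplus k$. Then
\begin{align}
 \E(H_{\le2})&\le C\E_\gamma(H),\label{w0}\\
 \int\jb{bx}^\gamma J\,h_{\ge3}^2\,d\mu&\le C\E_\gamma(H),\label{w1}\\
 \sum_RR^\gamma\big(\|h_{\ge3}\|_R-\|k_{\ge3}\|_R\big)^2&\le C\E_\gamma(H)\quad\mbox{if }z>1/2.\label{w2}
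\end{align}
\end{lemma}

Inequality \eqref{w0} follows from \eqref{dual} with $\Phi=H_{\le2}$ and Lemma \ref{lem.poly} (iii). Another application of that lemma gives $\E_\gamma(H_{\le2})\le C\E_\gamma(H)$ and hence $\E_\gamma(H_{\ge3})\le C\E_\gamma(H)$. Therefore, we may assume in the rest of this section that
$$
 h=h_{\ge3},\quad k=k_{\ge3},\quad E:=\E_\gamma(H)<\infty.
$$

\subsection{Soft potentials}

We prove \eqref{w1} for $-3<\gamma<0$.

{\em Step 1: Gaussian weights.} Let $0\le t\le1/2$, $T=1/(1+t)$, and $E_t=\E^w(H)$ with $w=e^{-t|g|^2/2}$. The measure $w\,d\mu(g)$ is $T^{3/2}$ times the law of $\sqrt Tg$. Moreover, $G$ has the same law as $\sqrt TG+\sqrt{1-T}u$, where $u$ is an independent vector with law $\mu$. Consequently,
$$
 E_t=T^{3/2}\int\E(h^u\oplus k^u)d\mu(u),
$$
where $h^u(x)=h(\sqrt Tx+a\sqrt{1-T}u)$ and $k^u(y)=k(\sqrt Ty+b\sqrt{1-T}u)$. Set
$$
 s^2=T+a^2(1-T)\le1,\quad p=T/s^2\ge1/2,\quad \tilde h(x)=h(sx).
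$$
Then $\tilde h\in L^2(\mu)$ and $h^u(x)=\tilde h(\sqrt px+\sqrt{1-p}u)$. Mehler's formula states that $\Ex[\phi(x_1)\phi(x_2)]=\sum_Nr^N\|\phi_N\|^2$ for standard Gaussian vectors $x_1$, $x_2$ with correlation $r$. Applying it to both $h^u$ and $\tilde h$, we find that
$$
 \sum_Nr^N\int\|h^u_N\|^2d\mu(u)=\sum_K(pr+1-p)^K\|\tilde h_K\|^2,\quad 0\le r\le1.
$$
We compare the coefficients of $r^N$ and use Lemma \ref{lem.kappa}:
$$
 E_t\ge c\sum_{K\ge3}\sum_{N=3}^K\binom KNp^N(1-p)^{K-N}\kappa(N)\|\tilde h_K\|^2
 \ge c\sum_{K\ge3}\min\{1,\zeta K\}\|\tilde h_K\|^2.
$$
Indeed, a binomial variable with parameters $K\ge3$ and $p\ge1/2$ is at least $\max\{3,K/2\}$ with probability at least $1/8$. Next, we split $\tilde h_{\ge3}$ into the degrees $K\le1/\zeta$, for which we use $J\le\zeta\jb{x}^2$ and \eqref{herm}, and the degrees $K>1/\zeta$, for which we use $J\le1$. This leads to $\int J\tilde h_{\ge3}^2d\mu\le CE_t$. Since $s^{-2}-1=b^2t/(1+a^2t)\le b^2t$ and $J(x/s)\ge J(x)$, a change of variables gives
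\begin{equation}\label{s1}
 \int Je^{-tb^2|x|^2/2}(h-\pi_t)^2d\mu\le CE_t,
\end{equation}
where $\pi_t(x)=\tilde h_{\le2}(x/s)$ is a polynomial of degree at most two.

{\em Step 2: Removal of the polynomial.} As $h$ is orthogonal to $\pi_t$,
$$
 \|\pi_t\|^2=(\pi_t-h,\pi_t)\le C\|\pi_t\|\bigg(\int e^{-|x|^2/4}(h-\pi_t)^2d\mu\bigg)^{1/2}.
$$
Because of $J\ge\zeta$, \eqref{s1} implies that $\int J\pi_t^2d\mu\le C\zeta\|\pi_t\|^2\le CE_t$. Thus, \eqref{s1} also holds with $\pi_t$ replaced by zero.

{\em Step 3: Superposition.} Let $\theta=|\gamma|/2\in(0,3/2)$. For all $r\ge0$,
$$
 e^{-1}(1+r)^{-\theta}\le\int_0^1e^{-\tau r}\theta\tau^{\theta-1}d\tau\le e\Gamma(1+\theta)(1+r)^{-\theta}.
$$
The lower bound is obtained by restricting the integral to $\tau\le1/(1+r)$, and the upper bound by inserting the factor $e^{1-\tau}\ge1$. We set $t=\tau/2$ and integrate the result of Step 2 against $\theta\tau^{\theta-1}d\tau$. This gives $\int\jb{bx}^\gamma Jh^2d\mu\le C\E^{\jb{g}^\gamma}(H)\le CE$.
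\qed

\subsection{Energy transfer in a collision}

Let $X=|x|^2$, $Y=|y|^2$, and $z_0=\min\{z,1-z\}\in[\zeta,2\zeta]$. If $z$ is small, each particle nearly keeps its energy, whereas for $z$ close to one, the energies are nearly swapped. To treat both cases at once, we define
$$
 (\hat X,\hat Y)=\begin{cases}(|x'|^2,|y'|^2)&\mbox{if }z\le1/2,\\
 (|y'|^2,|x'|^2)&\mbox{if }z>1/2,\end{cases}
 \qquad \delta=\hat Y-Y=X-\hat X.
$$
In both cases, $|\delta|$ is invariant under $(x,y)\leftrightarrow(x',y')$.

\begin{lemma}\label{lem.delta}
{\rm (i)} There is a number $d$ with $|d|\le\min\{4abS,2\sqrt\zeta\}$ such that
$$
 \Ex[\delta\,|\,x,y]=z_0(X-Y)+d\,x\cdot y.
$$
Given $x$ and $Y$, the variable $\delta-z_0(X-Y)$ is uniformly distributed on the interval with endpoints $\pm2\sqrt{\zeta XY}$.

{\rm (ii)} It holds that
$$
 |\delta|\le C\sqrt\zeta\jb{x}^2\jb{y}^2,\quad 1+Y\le4(1+X)(1+\min\{Y,\hat Y\}).
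$$
If $\zeta\jb{x}^2\le1$, then $\delta^2\le C\zeta\jb{x}^2\jb{y}^4$.

{\rm (iii)} Let $p\ge0$ and $-3<\gamma'\le3$. Then, with constants depending only on $p$ and on a positive lower bound for $\gamma'+3$,
\begin{align}
 \Ex\big[\jb{y}^p|g|^{\gamma'}\,\big|\,x\big]&\asymp(a+b|x|)^{\gamma'},\label{m1}\\
 \Ex\big[\jb{y}^p|g|^{\gamma'}\min\{1,\delta^2\}\,\big|\,x\big]&\le C\jb{bx}^{\gamma'}J(x)
 \quad\mbox{if }|x|\ge1\mbox{ or }\gamma'\ge-2.\label{m2}
\end{align}
\end{lemma}

\begin{proof}
(i) We have $|y'|^2-Y=-2ab\,G\cdot(g'-g)$, $G\cdot g=ab(X-Y)+(b^2-a^2)x\cdot y$, and $|G\times g|=|x\times y|$. Hence, with a uniformly distributed angle $\varphi$ that is independent of $(x,y)$,
$$
 |y'|^2=(1-z)Y+zX+\xi,\quad
 \xi=4abS(b^2-a^2)\,x\cdot y+2ab\sin\vartheta\,|x\times y|\cos\varphi.
$$
By the conservation of energy, $\delta=z_0(X-Y)\pm\xi$, with the plus sign if $z\le1/2$. The squares of the two coefficients in $\xi$ add up to $4zS(1-4a^2b^2)+4z(1-S)=4\zeta$. This proves the first claim. Given $x$ and $Y$, the vector $(x\cdot y,|x\times y|\cos\varphi,|x\times y|\sin\varphi)$ is uniformly distributed on the sphere of radius $\sqrt{XY}$. Its projection onto any direction is uniformly distributed on an interval, which proves the second claim.

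(ii) By (i), $|\delta|\le2\zeta(X+Y)+2\sqrt{\zeta XY}$, which gives both bounds for $\delta$. Since $\zeta=z_0(1-z_0)$, part (i) also shows that $\hat Y^{1/2}\ge\sqrt{(1-z_0)Y}-\sqrt{z_0X}$. Therefore, $Y\le4\hat Y+2X$, and the remaining inequality follows.

(iii) Estimate \eqref{m1} is the standard bound $\int\jb{y}^p|u-y|^{\gamma'}d\mu(y)\asymp\jb{u}^{\gamma'}$ with $u=bx/a$. If $|x|\ge1$ or $z>1/2$, we have $a+b|x|\asymp\jb{bx}$. Then \eqref{m2} follows from \eqref{m1} and the inequality $\min\{1,\delta^2\}\le CJ(x)\jb{y}^4$, which is a consequence of (ii). If $|x|<1$, $z\le1/2$, and $\gamma'\ge-2$, we use instead $\delta^2\le4a^2b^2|G|^2|g'-g|^2\le8\zeta|G|^2|g|^2$.
\end{proof}

\subsection{Hard potentials}

We prove \eqref{w1} for $0\le\gamma\le2$. Since $w_0\le|g|^\gamma$, Lemma \ref{lem.pair} provides the bounds
\begin{equation}\label{h0}
 \zeta\|H\|^2\le15E,\quad \sum_{N\ge3}\frac1N\E(H_N)\le E.
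\end{equation}
For $0<\eta\le1$, we introduce the bounded weight
$$
 \Omega(t)=\frac{(1+b^2t)^{\gamma/2}}{1+\eta(1+b^2t)^{\gamma/2}},\quad t\ge0.
$$
It is nondecreasing, $\Omega(t)/(1+t)$ is nonincreasing, and $|\Omega'|+|\Omega''|\le C$. In particular,
\begin{equation}\label{Om}
 0\le\Omega(X+Y)-\Omega(X)\le\frac{\Omega(X)Y}{1+X},\quad \Omega(X)\le\jb{bx}^\gamma\le\jb{x}^2.
\end{equation}
We define $U(x)=\Omega(X)J(x)$ and
$$
 Z_1=\Omega(X+Y)(e^{-Y}-e^{-\hat Y}),\quad \Theta(x,y)=\Omega(X+Y)e^{-Y}x\cdot y.
$$
None of the constants below depends on $\eta$.

{\em Step 1: Estimates for the multiplier.} We claim that
\begin{gather}
 \big|\Ex[Z_1\,|\,x,y]-d\,\Theta(x,y)\big|\le C\zeta\jb{x}^{12},\label{z1}\\
 \Ex[Z_1\,|\,x]\ge cU(x)-C\zeta,\quad \big|\Ex[Z_1\,|\,y]\big|\le C\zeta,\label{z2}\\
 \Ex\big[|g|^{-\gamma}Z_1^2\,\big|\,x\big]\le CU(x),\quad
 \Ex\big[|g|^{-\gamma}Z_1^2\,\big|\,y\big]\le C\zeta.\label{z3}
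\end{gather}
Lemma \ref{lem.delta} (ii) shows that $e^{-\min\{Y,\hat Y\}}\le C\jb{x}^6\jb{y}^{-6}$. Then Taylor's formula gives
$$
 \big|e^{-Y}-e^{-\hat Y}-e^{-Y}\delta\big|\le\frac12\delta^2e^{-\min\{Y,\hat Y\}}
 \le C\zeta\jb{x}^{10}\jb{y}^{-2}.
$$
Together with Lemma \ref{lem.delta} (i) and $\Omega(X+Y)\le\jb{x}^2\jb{y}^2$, this proves \eqref{z1}. Similarly,
$$
 |Z_1|\le\Omega(X)\jb{y}^2\min\{1,|\delta|\},\quad
 |Z_1|\le C\jb{x}^8\jb{y}^{-4}\min\{1,|\delta|\},
$$
and \eqref{z3} follows from \eqref{m2} with $\gamma'=-\gamma$ and from its analogue with $x$ and $y$ exchanged.

The function $\Theta$ is odd in $x$ and in $y$. Hence, \eqref{z1} implies the second bound in \eqref{z2} as well as $|\Ex[Z_1\,|\,x]|\le C\zeta\jb{x}^{12}$. Since $U\le\zeta\jb{x}^4$, it remains to show the first bound in \eqref{z2} for $X$ larger than a universal constant. By Lemma \ref{lem.delta} (i), given $x$, the variable $\hat Y$ has the same law as $|\sqrt{1-z_0}y+\sqrt{z_0}x|^2$. A Gaussian integration and the inequality $(1-2z_0/3)^{-3/2}\le e^{3z_0/2}$ show that, for $X\ge9$,
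\begin{align*}
 \Ex[e^{-Y}-e^{-\hat Y}\,|\,x]&=3^{-3/2}-(3-2z_0)^{-3/2}e^{-z_0X/(3-2z_0)}\\
 &\ge3^{-3/2}(1-e^{-z_0X/6})\ge cJ(x).
\end{align*}
Furthermore, $|\Ex[e^{-Y}-e^{-\hat Y}\,|\,x,Y]|\le CJ(x)\jb{y}^4$. This is trivial if $J(x)=1$. Otherwise, the left-hand side is at most $z_0|X-Y|+\frac12\Ex[\delta^2\,|\,x,Y]$, and Lemma \ref{lem.delta} (ii) applies. In view of \eqref{Om}, replacing $\Omega(X+Y)$ by $\Omega(X)$ thus changes $\Ex[Z_1\,|\,x]$ by at most $CU(x)/(1+X)$. We conclude that $\Ex[Z_1\,|\,x]\ge(c-C/(1+X))U(x)$ for $X\ge9$, which completes the proof of \eqref{z2}.

{\em Step 2: Testing the form.} If $z\le1/2$, we set $Z=Z_1$ and $I=\int Uh^2d\mu$. If $z>1/2$, we set
$$
 Z=Z_1+Z_2,\quad Z_2=\Omega(X+Y)(e^{-X}-e^{-\hat X}),\quad I=\int U(h^2+k^2)d\mu.
$$
In the latter case, $a\asymp b$, so $Z_2$ satisfies \eqref{z1}-\eqref{z3} with $x$ and $y$ exchanged and with $-d$ in place of $d$. In both cases, $I$ is finite, $Z$ is bounded, and $Z$ changes sign under $(x,y)\leftrightarrow(x',y')$. By reversibility, the Cauchy-Schwarz inequality, \eqref{z3}, and \eqref{h0},
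\begin{equation}\label{h1}
 \Ex[ZH^2]=\frac12\Ex[Z(H-H')(H+H')]\le\big(2E\,\Ex[|g|^{-\gamma}Z^2H^2]\big)^{1/2}
 \le C\sqrt{E(I+E)}.
\end{equation}
On the other hand, we expand $H^2=h(x)^2+k(y)^2+2h(x)k(y)$ and use \eqref{z1}, \eqref{z2}, and \eqref{h0}:
\begin{equation}\label{h2}
 \Ex[ZH^2]\ge cI-CE-2|d\,\mathcal C|.
\end{equation}
Here, writing $\Theta[\phi,\psi]=\Ex[\Theta(x,y)\phi(x)\psi(y)]$, the cross term is
$$
 \mathcal C=\begin{cases}\Theta[h,k]&\mbox{if }z\le1/2,\\
 \Theta[h,k]-\Theta[k,h]=\Theta[h-k,k]-\Theta[k,h-k]&\mbox{if }z>1/2.\end{cases}
$$

{\em Step 3: The cross term.} The number $d$ may be of order $\sqrt\zeta$, so the first bound in \eqref{h0} is not sufficient here. However, in each of its variables, $\Theta$ involves only spherical harmonics of degree one, and $\|\na_x\na_y\Theta\|\le C$. Expanding $\Theta$ in products of Burnett functions, we obtain
$$
 |\Theta[\phi,\psi]|\le C|\phi|_*|\psi|_*\quad\mbox{if }\phi=\phi_{\ge3},\ \psi=\psi_{\ge3},
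$$
where $|\phi|_*^2=\sum_{N\ge3}N^{-1}\|\phi_{N,1}\|^2$ and $\phi_{N,1}$ is the component of $\phi$ in $V_{N,1}$.

Let $z\le1/2$. For $l=1$ and $N\ge3$, we have
$$
 1-\tau_1=1-(1-z)^{(N-1)/2}(1-2b^2S)\ge\min\{1,2b^2S\}\ge b^2S,
$$
and likewise $1-\tau_2\ge a^2S$, while $|\tau_0|\le z\le2\zeta$. By Lemma \ref{lem.kappa},
$$
 S(b^2\alpha^2+a^2\alpha_*^2)\le q_{N,1}(\alpha,\alpha_*)+2\zeta(\alpha^2+\alpha_*^2)\le3q_{N,1}(\alpha,\alpha_*).
$$
Then the bound $|d|\le4abS$ and \eqref{h0} give $|d\,\mathcal C|\le CS(b^2|h|_*^2+a^2|k|_*^2)\le CE$.

Let $z>1/2$ and set $r=1-(1-z)^{N/2}\ge1/2$. For $l=1$, we have $0\le\tau_0\le r$, and hence,
$$
 q_{N,1}(\alpha,\alpha_*)\ge r(\alpha^2+\alpha_*^2)-2\tau_0\alpha\alpha_*
 \ge\frac{r+\tau_0}{2}(\alpha-\alpha_*)^2\ge\frac14(\alpha-\alpha_*)^2.
$$
By \eqref{h0}, $|h-k|_*^2\le4E$, and thus $|d\,\mathcal C|\le C\sqrt\zeta\|k\|\,|h-k|_*\le CE$.

In both cases, \eqref{h1} and \eqref{h2} lead to $I\le CE+C\sqrt{E(I+E)}$, so that $I\le CE$. Inequality \eqref{w1} follows by monotone convergence as $\eta\to0$.
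\qed

\subsection{Exchange of velocities}

We prove \eqref{w2}. Let $z>1/2$. Since $a\asymp b\asymp1$, inequality \eqref{w1} and its analogue for $k$ show that
\begin{equation}\label{e0}
 \zeta\int\jb{x}^\gamma(h^2+k^2)d\mu\le CE.
\end{equation}
We have $h-K_1h-K_0k=\Ex[H-H'\,|\,x]$. The conditional Cauchy-Schwarz inequality and \eqref{m1} with $\gamma'=-\gamma\ge-2$ give
$$
 \int\jb{x}^\gamma(h-K_1h-K_0k)^2d\mu\le CE.
$$
The term $K_1h$ can be dropped. Indeed, $\|h_N\|^2=(h,h_N)$ and \eqref{herm} imply that $\|h_N\|\le CN\|\jb{x}^{-2}h\|$. Thus, by Lemma \ref{lem.max} and \eqref{herm},
$$
 \|\jb{x}K_1h\|\le C\sum_{N\ge3}N^{3/2}(1-z)^{N/2}\|\jb{x}^{-2}h\|\le C\sqrt\zeta\|\jb{x}^{-2}h\|\le C\sqrt E,
$$
where we used \eqref{e0} in the last step. Consequently,
\begin{equation}\label{e1}
 \int\jb{x}^\gamma(h-K_0k)^2d\mu\le CE.
\end{equation}
Next, Jensen's inequality and reversibility yield $\|K_0k\|_R^2\le\Ex[\chi_R(x')k(y)^2]$. Since $|x'|^2=\hat Y=Y+\delta$, Lemma \ref{lem.delta} (ii) shows that
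$$
 \frac{\chi_R(x')}{\chi_R(y)}\le\bigg(1+\frac{|\delta|}{1+\min\{Y,\hat Y\}}\bigg)^3
 \le\big(1+C\sqrt\zeta\jb{x}^4\big)^3.
$$
Hence, $\|K_0k\|_R\le(1+C\sqrt\zeta)\|k\|_R$, and we arrive at
$$
 \|h\|_R-\|k\|_R\le\|h-K_0k\|_R+C\sqrt\zeta\|k\|_R.
$$
We take the positive part, square, multiply by $R^\gamma$, and sum over $R$. By \eqref{dyadic}, \eqref{e0}, and \eqref{e1}, the sum is at most $CE$. Exchanging the two species gives the same bound for the negative part. This proves \eqref{w2} and completes the proof of Lemma \ref{lem.wpair}.
\qed

\section{Best constants in weighted norms}\label{sec.best}

\subsection{Proof of Theorem \ref{thm.weight}}

{\em Step 1: Lower bound.} Let $f\perp\Inv$ and set $\alpha_i^R=\|h_{i,\ge3}\|_R$. We apply \eqref{dyadic} to $u(R)=\jb{bR}^\gamma\min\{1,\zeta R^2\}$, for which $u(\jb{x})\asymp\jb{bx}^\gamma J(x)$. Then Lemma \ref{lem.wpair} and \eqref{DA3} give
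$$
 \M\big[\E((h_i\oplus h_j)_{\le2})\big]+\sum_R\Q_R(\alpha^R)\le CD(f).
$$
By \eqref{low} and the definition of $\Lambda_R^\omega$, the left-hand side is at least
$$
 \Lambda_*^\omega\sum_{i=1}^n\rho_i\bigg(\omega_i(1)\|h_{i,\le2}\|^2+\sum_R\omega_i(R)\|h_{i,\ge3}\|_R^2\bigg).
$$
Admissibility with $R=1$ shows that $\int\omega_ih_{i,\le2}^2d\mu\le CA\omega_i(1)\|h_{i,\le2}\|^2$. Admissibility with $R\le\jb{x}<2R$ shows that $\omega_i(|x|)\le CA\sum_R\omega_i(R)\chi_R(x)$. Hence, $\Lambda_*^\omega\|f\|_\omega^2\le CAD(f)$, which is the lower bound in \eqref{twosided}.

{\em Step 2: Proof of \eqref{Wi}.} The function $f_i^\perp$ corresponds to the sum of $h_{i,\ge3}$ and the component of $h_i$ in $V_{2,2}$. In the rescaled variable, the contribution of $(j,\vartheta)$ to $W_i$ is $\rho_j\beta_{ij}\jb{bx}^\gamma\min\{1,a^2b^2\jb{x}^2\sin^2\vartheta\}$. Since $a^2b^2\sin^2\vartheta\le\zeta$, the part $h_{i,\ge3}$ is controlled by \eqref{w1}. The identity $\alpha=(b^2\alpha+a^2\alpha_*)+a^2(\alpha-\alpha_*)$ implies that
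\begin{equation}\label{q22}
 a^2b^2\sin^2\vartheta\,\alpha^2\le2q_{2,2}(\alpha,\alpha_*).
\end{equation}
Therefore, the component in $V_{2,2}$ is controlled by \eqref{herm} and \eqref{w0}.

{\em Step 3: Polynomial test functions.} From here on, the constants may depend on $\gamma_0$. Let $(N,l)$ be one of the pairs $(1,1)$, $(2,0)$, $(2,2)$. We choose $h_i=\alpha_i\psi$, where $\psi\in\mathcal B_{N,l}$ and $\alpha$ is a minimizer for $\Lambda_{N,l}^\omega$. Then $f\perp\Inv$, and Lemma \ref{lem.poly} (iii) gives $D(f)\le C\Q_{N,l}(\alpha)$. Since $\omega_i(|x|)\ge cA^{-1}\omega_i(1)$ for $1\le|x|\le2$, we have $\|f\|_\omega^2\ge cA^{-1}\sum_i\rho_i\omega_i(1)\alpha_i^2$. Thus, $\lambda_\omega\le CA\Lambda_{N,l}^\omega$.

{\em Step 4: Test functions on an energy shell.} Let $R\ge1$, $\alpha\in\R^n$, and $\Sigma=\{x:R^2\le|x|^2\le R^2+1\}$. Fix a three-dimensional subspace of $C_0^\infty(0,1)$. It contains a function $\phi_0$ with $\int_0^1\phi_0^2dt=1$ such that $\phi(X):=\phi_0(X-R^2)$ is orthogonal to $1$ and $X$ in $L^2(\mu)$. We have $|\phi|+|\phi'|\le C$, uniformly in $R$. The density of $X$, which is proportional to $\sqrt Xe^{-X/2}$, varies by a bounded factor on $[R^2,R^2+1]$. Thus, for $h_i=\alpha_i\phi(X)$, we obtain $f\perp\Inv$ and
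\begin{equation}\label{u1}
 \|f\|_\omega^2\ge cA^{-1}\mu(\Sigma)\sum_{i=1}^n\rho_i\omega_i(R)\alpha_i^2.
\end{equation}

Let $z\le1/2$. Then $|\phi(|x'|^2)-\phi(X)|\le C\min\{1,|\delta|\}(1_\Sigma(x)+1_\Sigma(x'))$, and similarly for $y$. Reversibility and \eqref{m2} give
$$
 \E_\gamma(h_i\oplus h_j)\le C\mu(\Sigma)\min\{1,\zeta R^2\}
 \big(\jb{bR}^\gamma\alpha_i^2+\jb{aR}^\gamma\alpha_j^2\big).
$$
Let $z>1/2$. We write $h_i\oplus h_j=\alpha_i\Psi+(\alpha_j-\alpha_i)\phi(Y)$ with $\Psi=\phi(X)+\phi(Y)$. Since $\Psi'=\phi(\hat X)+\phi(\hat Y)$,
$$
 |\Psi'-\Psi|\le C\min\{1,|\delta|\}\big(1_\Sigma(x)+1_\Sigma(y)+1_\Sigma(x')+1_\Sigma(y')\big).
$$
We estimate $\E_\gamma(\Psi)$ by reversibility and \eqref{m2}, and $\E_\gamma(\phi(Y))\le2\Ex[|g|^\gamma\phi(Y)^2]$ by \eqref{m1}. This leads to
$$
 \E_\gamma(h_i\oplus h_j)\le C\mu(\Sigma)R^\gamma
 \big(\min\{1,\zeta R^2\}\alpha_i^2+(\alpha_i-\alpha_j)^2\big).
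$$
Applying $\M$ and using the symmetry in $i$ and $j$, we find that $D(f)\le C\mu(\Sigma)\Q_R(\alpha)$. In view of \eqref{u1}, $\lambda_\omega\le CA\Lambda_R^\omega$. This proves the upper bound in \eqref{twosided}.
\qed

\subsection{Proof of the corollaries}\label{sec.cor}

Let (A3) hold and let all $\beta_{ij}$ be integrable. By \eqref{m1}, the weights defined by the collision frequencies satisfy
\begin{equation}\label{nu}
 \omega_i(r)\asymp\sum_{j=1}^n\rho_j\|\beta_{ij}\|_{L^1(\Sp)}(a+br)^{\gamma_{ij}},
\end{equation}
with constants depending only on $\gamma_0$. We have $a\jb{br}\le a+br\le\sqrt2\jb{br}$ for all $r\ge0$ and $a+br\asymp\jb{br}$ for $r\ge1$. Thus, if every species has a partner, these weights are $A$-admissible. The constant $A$ is universal if all $\gamma_{ij}\ge0$, and it depends only on $\gamma_0$ and the mass ratios otherwise.

\begin{proof}[Proof of Corollary \ref{cor.crit}]
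In this proof, the constants may depend on the mixture. By \eqref{q}, each of the numbers $\Lambda_{1,1}^\omega$ and $\Lambda_{2,0}^\omega$ is positive if and only if the graph is connected. In this case, $\Lambda_{2,2}^\omega>0$ by \eqref{q22}. For partners $i$ and $j$, we have
$$
 \int_{\Sp}\beta_{ij}\min\{1,\zeta R^2\}d\sigma\asymp R^{2s_{ij}},\quad R\ge1,
$$
since $\zeta\asymp\vartheta^2$ near $\vartheta=0$. Let the graph be connected and let $p_i$ be the maximum of $\gamma_{ij}+2s_{ij}$ over all partners $j$ of $i$. The kernel $\beta_{ij}$ is integrable on $\{z>1/2\}$, and $(\alpha_i-\alpha_j)^2\le2\alpha_i^2+2\alpha_j^2$. It follows that $\Q_R(\alpha)\asymp\sum_iR^{p_i}\alpha_i^2$. Hence, $\inf_R\Lambda_R>0$ if and only if all $p_i\ge0$. If all kernels are integrable, the weights \eqref{nu} satisfy $\omega_i(R)\asymp R^{p_i}$, so that $\inf_R\Lambda_R^\omega>0$. Both statements now follow from Theorem \ref{thm.weight}.
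\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.hs}]
Set $\theta=\sqrt{m_-}/m_+$. We have $\beta_{ij}=m_{ij}^{-1/2}$ and $\beta_{ij}a^2b^2=\sqrt{m_{ij}}/(m_i+m_j)\ge c\theta$. Formulas \eqref{q} and \eqref{q22} and the inequality $\zeta\ge a^2b^2\sin^2\vartheta$ give $\Lambda_{2,2},\Lambda_{4,0}\ge c\rho\theta$. If $\sum_i\rho_i\alpha_i=0$, then
$$
 \Q_{2,0}(\alpha)\ge c\theta\sum_{i,j}\rho_i\rho_j(\alpha_i-\alpha_j)^2=2c\theta\rho\sum_i\rho_i\alpha_i^2.
$$
If $\alpha_i=\sqrt{m_i}u_i$ and $\sum_i\rho_im_iu_i=0$, then $\sum_i\rho_im_i(u_i-u_j)^2\ge\sum_i\rho_i\alpha_i^2$ for every $j$, and
$$
 \Q_{1,1}(\alpha)\ge c\sum_{i,j}\rho_i\rho_j\sqrt{m_{ij}}(u_i-u_j)^2
 \ge c\theta\sum_{i,j}\rho_i\rho_jm_i(u_i-u_j)^2\ge c\theta\rho\sum_i\rho_i\alpha_i^2.
$$
Theorem \ref{thm.gap} yields $\lambda\ge c\rho\theta$. The weights \eqref{nu} satisfy $\omega_i(1)\le C\rho/\sqrt{m_-}$, so the above bounds give $\Lambda_{N,l}^\omega\ge cm_-/m_+$ for $N\le2$. Comparing $\Q_R$ with \eqref{nu} term by term, we see that $\Lambda_R^\omega\ge c\min_{i,j}a^2b^2\ge cm_-/m_+$. Theorem \ref{thm.weight} then shows that $\lambda_\nu\ge cm_-/m_+$.

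Finally, let $n=2$ and $\alpha=(\rho_2,-\rho_1)$. Then
$$
 \Q_{2,0}(\alpha)\le C\theta\rho_1\rho_2\rho^2,\quad
 \sum_i\rho_i\alpha_i^2=\rho_1\rho_2\rho,\quad
 \sum_i\rho_i\omega_i(1)\alpha_i^2\ge\frac{c\rho_1\rho_2(\rho_1^2+\rho_2^2)}{\sqrt{m_-}}.
$$
Hence, $\Lambda_{2,0}\le C\rho\theta$ and $\Lambda_{2,0}^\omega\le Cm_-/m_+$, and the upper bounds in Theorems \ref{thm.gap} and \ref{thm.weight} give the reverse inequalities.
\end{proof}

\end{document}
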